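\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\be}{\mathbf e}
\newcommand{\id}{\mathrm{id}}

\title{The optimal dimension-free radius\\ in the Siegel linearization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fauvet, Menous and Sauzin proved that a non-resonant germ of diffeomorphism or vector field of $\C^\nu$, with nonlinear part bounded by $M$ on the unit polydisc, is linearized on a polydisc of radius of order $e^{-\cB}/(\nu+M\nu^2)$, where $\cB$ is the Bruno series. For vector fields, and for diffeomorphisms with unitary linear part, we remove the dimension from this bound and replace $\cB$ by the growth rate of a maximin recurrence, which can be much smaller. We prove that the new bound is optimal up to a universal factor, as a function of $M$ and of the sequence of smallest denominators. For general diffeomorphisms, no dimension-free bound in terms of $M$ and $\cB$ exists. The necessary correction is doubly logarithmic in the moduli of the eigenvalues, and we find its exact order.
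\end{abstract}

\section{Introduction}

This article concerns the size of the polydisc on which a holomorphic dynamical system, with discrete or continuous time, is conjugate to its linear part. We look for the best estimate that uses only the size of the nonlinear part and the sequence of smallest denominators.

\subsection{Overview}

Consider a diffeomorphism or a vector field
\begin{equation}\label{syst}
g=R_q\circ(\id+a)\qquad\text{or}\qquad V=V_\lambda+a,
\end{equation}
where $R_q$ and $V_\lambda$ are diagonal linear maps with non-resonant spectra $q$ and $\lambda$. The map $a$ vanishes to second order at $0$ and is holomorphic on the polydisc $\D_b^\nu$ of radius $b$, where its components are bounded by $bM$. Let $\Omega(k)$ be the size of the smallest denominator of order at most $k$ (see Section~\ref{notation}), and put
\[
\cB=\sum_{k\ge1}\frac1{k(k+1)}\log\frac1{\Omega(k)}.
\]
By the work of Siegel, Bruno and R\"ussmann \cite{Si,Br,Ru}, the formal linearization $h$ converges when $\cB<\infty$.

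In dimension one, Yoccoz \cite{Yo} obtained a radius of order $e^{-\cB}$, and Buff and Ch\'eritat \cite{BC} showed that the quadratic polynomial attains this order. The same exponent was reached in any dimension by Giorgilli and Marmi \cite{GM} for vector fields, and by Giorgilli, Locatelli and Sansottera \cite{GLS} for diffeomorphisms. The best estimate we know is that of Fauvet, Menous and Sauzin \cite[Theorem~4]{FMS}: $h$ converges on the polydisc of radius
\begin{equation}\label{fms}
b\,\frac{e^{-\gamma-\cB}}{\nu(4M\nu+2)},
\end{equation}
with a numerical constant $\gamma$. Recent quantitative results for flows on tori \cite{CL} also have constants that depend on the dimension.

Our estimate involves a different quantity. For a non-decreasing sequence $y(k)\ge0$, $k\ge1$, define
\begin{equation}\label{rec}
W(1)=0,\qquad W(N)=\max_{1\le k\le N/2}\big\{W(k)+W(N-k)+y(k)\big\}.
\end{equation}
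We call $\cW(y)=\lim W(N)/N$ the \emph{merging rate} of $y$. We write $\cW(\Omega,M)$ for the merging rate of $y(k)=\log^+(M/\Omega(k))$. A spectrum $q$ is \emph{unitary} if all $|q_i|=1$. Throughout, $c$ and $C$ denote positive universal constants, which may change from line to line. We prove the following.

\begin{itemize}
\item For vector fields and for unitary diffeomorphisms, $h$ converges on the polydisc of radius
\begin{equation}\label{new}
c\,b\,e^{-\cW(\Omega,M)}\ \ge\ c\,b\,\frac{e^{-\cB}}{\max(1,M)}
\end{equation}
(Theorem~\ref{lower}). The ratio of the two sides is unbounded even in a fixed dimension. A refined form of the bound tends to $b$ as $M\to0$.

\item The left-hand side of \eqref{new} is optimal. For every $M$ and every non-increasing sequence $\omega$, the infimum of the radii over all vector fields with $\Omega\ge\omega$, in all dimensions, lies between $c\,b\,e^{-\cW(\omega,M)}$ and $C\,b\,e^{-\cW(\omega,M)}$. The same holds for unitary diffeomorphisms, once $\omega$ is multiplied by a fixed sequence that changes $\cW$ by a bounded amount (Theorem~\ref{optimal}).

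\item For general diffeomorphisms, \eqref{new} is false. It becomes true when $\Omega$ is replaced by $\min(\Omega,1/\ell)$, where $\ell=\log(e+\max_i|\log|q_i||)$, and the order of $\ell$ cannot be lowered (Theorems~\ref{lower} and~\ref{wide}). It also becomes true when the radius is divided by $\sqrt\nu$.
\end{itemize}

Several ideas come from earlier work. We normalize one degree at a time, as in \cite{GM,GLS}. Superadditive weights were used for small denominators by Davie \cite{Da}, and recurrences of the form \eqref{rec} are studied in combinatorics \cite{LR}. We invert the homological operator by averaging over a group of isometries, as Bhatia, Davis and McIntosh \cite{BDM} did for the Sylvester equation. The counterexample for general diffeomorphisms rests on the logarithmic growth of triangular truncation \cite{KP}. Our extremal systems are designed so that a single tree survives in \'Ecalle's expansion of $h$, as presented in \cite{FMS}. No result of \cite{FMS} is needed in the proofs.

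\subsection{Plan}

Section~\ref{setting} fixes the notation and compares the merging rate with the Bruno series. Section~\ref{normal} carries out the normalization. Section~\ref{radius} states the three theorems and proves the first, up to an estimate for the homological operator. That estimate and its sharpness are the subject of Section~\ref{homol}. Section~\ref{extremal} constructs the extremal spectra.

\subsection{Outlook}

Our optimality statement concerns the worst spectrum with given small denominators, and the extremal examples have growing dimension. We do not claim that \eqref{new} is sharp for each individual spectrum. The results of Argentieri and Corsi on tori \cite{AC} suggest that the directions of the resonances matter for that question.

For diffeomorphisms with unrestricted moduli, we do not determine the best factor depending on $\nu$ alone. Our results place it between $c\,\nu^{-1/2}$ and $C(\log\nu)^{-1/2}$. Finally, we have not optimized the universal constants. When $\nu$, $M$ and $\cB$ are all moderate, \eqref{fms} is numerically better than what our proof gives.

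\section{The linearization problem and the merging rate}\label{setting}

\subsection{Notation}\label{notation}

Let $\be_1,\dots,\be_\nu$ be the standard basis, and write $|n|=n_1+\dots+n_\nu$ for $n\in\Z^\nu$. On $\C^\nu$ we use the maximum norm $|z|_\infty$. Set
\[
\cN=\{m-\be_i:\ m\in\N^\nu,\ |m|\ge2,\ 1\le i\le\nu\}.
\]
An element $n\in\cN$ has at most one negative entry, and $\sum_i|n_i|\le|n|+2$.

For a diffeomorphism, write $q_j=e^{2\pi i\lambda_j}$ and set
\[
\Delta(n)=q^n-1,\qquad \delta(n)=d(\lambda\cdot n,\Z),\qquad Lu=R_q^{-1}\circ u\circ R_q-u.
\]
For a vector field, set
\[
\Delta(n)=\lambda\cdot n,\qquad \delta(n)=|\lambda\cdot n|,\qquad Lu=Du\cdot V_\lambda-V_\lambda\circ u.
\]
In both cases $L(z^m\be_i)=\Delta(m-\be_i)\,z^m\be_i$. Non-resonance means that $\Delta$ does not vanish on $\cN$. As in \cite{FMS},
\[
\Omega(k)=\min\big(\{1\}\cup\{\delta(n):n\in\cN,\ |n|\le k\}\big).
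\]
The linearization is the unique tangent-to-identity formal solution of
\begin{equation}\label{conj}
L(h-\id)=a\circ h .
\end{equation}

Replacing $a(z)$ by $b^{-1}a(bz)$ reduces everything to $b=1$. For a given spectrum, we denote by $\rho(M)$ the largest $r$ such that $h$ converges on $\D_r^\nu$ for every nonlinear part $a$ bounded by $M$ on $\D^\nu_1$.

\subsection{The merging rate}

Unfolding \eqref{rec} gives the following description. Start from $N$ singletons and merge groups two at a time until one group remains. Each merger earns $y(k)$, where $k$ is the size of the smaller group. Then $W(N)$ is the largest possible total. In particular, $W(N)$ is a monotone and sublinear function of $y$. Put
\[
\cS(y)=\sum_{k\ge1}\frac{y(k)}{k(k+1)}.
\]

\begin{lem}\label{rate}
Let $y\ge0$ be non-decreasing.
\begin{enumerate}
\item[(i)] If $s_0,\dots,s_j\ge k$, then $W(s_0+\dots+s_j)\ge W(s_0)+\dots+W(s_j)+j\,y(k)$.
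\item[(ii)] The limit $\cW(y)\in[0,\infty]$ exists, and $W(k)+y(k)\le k\,\cW(y)$ for all $k$.
\item[(iii)] $W(N)\le N\cS(y)$ for all $N$, and $\frac12\cS(y)\le\cW(y)\le\cS(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (i) follows from \eqref{rec} by induction on $j$. Thus $W$ is superadditive and the limit exists. Taking all $s_i=k$ and letting $j\to\infty$ gives (ii).

For (iii), first let $y$ be the indicator of $\{k\ge p\}$, so that $\cS(y)=1/p$. Induction on $N$ gives $W(N)\le\max(0,N/p-1)$. Every $y$ is a non-negative combination of such indicators, so the upper bounds follow by sublinearity. Merging groups of equal size gives $\cW(y)\ge\sum_{j\ge0}2^{-j-1}y(2^j)$. This sum is linear in $y$, and it is at least $1/(2p)$ for the indicator of $\{k\ge p\}$.
\end{proof}

\subsection{Comparison with the Bruno series}

By Lemma~\ref{rate}(iii), $\cW(\Omega,M)$ is finite exactly when $\cB$ is, and
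\begin{equation}\label{compare}
\cW(\Omega,M)\le\sum_{k\ge1}\frac{1}{k(k+1)}\log^+\frac{M}{\Omega(k)}\le\cB+\log^+M .
\end{equation}
The Bruno series results from bounding the number of small denominators at each scale separately, as in \cite[Lemma~6.1]{FMS}. These bounds need not be attained simultaneously, and the merging rate takes this into account.

\begin{exa}
Let $0<\varepsilon\le\frac12$, $t=\log(1/\varepsilon)$, $M=1$, and consider the vector field spectrum $\lambda=(1,\,3+\varepsilon,\,i,\,(4+\varepsilon^3)i)$. Here $\Omega(1)=1$, $\Omega(2)=\varepsilon$ and $\Omega(k)=\varepsilon^3$ for $k\ge3$. Hence $\cB=7t/6$. Induction gives $W(N)\le t\max(0,N-3)$, with equality when $3$ divides $N$, so $\cW(\Omega,1)=t$. The radius \eqref{fms} is of order $\varepsilon^{7/6}$, whereas \eqref{new} is of order $\varepsilon$.
\end{exa}

\section{Normalization with superadditive weights}\label{normal}

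Let $\cP_k$ be the space of homogeneous polynomial maps of degree $k+1$. We say that these have \emph{weight} $k$, and we write $a_{[k]}$ for the component of weight $k$ of a series $a$. In this section $\|\cdot\|$ is either of the two norms
\[
\|P\|_\infty=\sup_{z\in\D_1^\nu}|P(z)|_\infty,\qquad \|P\|_1=\max_i\sum_m|P_{i,m}|,
\]
where the $P_{i,m}$ are the coefficients of $P$. Note that $\|P\|_\infty\le\|P\|_1$.

\begin{lem}
Let $P\in\cP_k$, let $u,u_1,\dots,u_j$ be polynomial maps, and let $\beta>0$. Then
\begin{align}
\big\|\tfrac1{j!}D^jP(u,\dots,u)\big\|&\le(1+\beta)^{k+1}\beta^{-j}\|P\|\,\|u\|^j,\label{cA}\\
\big\|\tfrac1{j!}D^jP(u_1,\dots,u_j)\big\|&\le3(6k)^j\|P\|\,\|u_1\|\cdots\|u_j\|.\label{cB}
\end{align}
\end{lem}

\begin{proof}
For $\|\cdot\|_1$, both inequalities hold with the smaller constant $\binom{k+1}{j}$. For $\|\cdot\|_\infty$, normalize $u$ and the $u_i$ to have norm $1$. Cauchy's inequality for $t\mapsto P(z+tu(z))$ on $|t|=\beta$ gives \eqref{cA}. Cauchy's inequality for $P(z+\sum t_iu_i(z))$ on $|t_i|=1/(j(k+1))$ bounds the left-hand side of \eqref{cB} by $e\|P\|(j(k+1))^j/j!$. This is at most $e\|P\|(e(k+1))^j$.
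\end{proof}

\begin{prop}\label{scheme}
Suppose that $\|a_{[k]}\|\le M$ for all $k$, and that $L^{-1}$ has norm at most $\Gamma_k$ on $\cP_k$, with $\Gamma_k\ge1$. Let $K\ge1$ be an integer and put $\bar k=\max(k,K)$. Let $y\ge0$ be non-decreasing, with $\cW(y)<\infty$ and
\begin{equation}\label{hyp}
1000\,\bar k^4\,\Gamma_kM\le e^{y(k)}\qquad(k\ge1).
\end{equation}
Then $h$ converges on the polydisc of radius $\exp(-\cW(y)-6/K)$, and maps it injectively into $\D_1^\nu$.
\end{prop}

\begin{proof}
For a formal series $u$ with positive weights, define
\[
|u|_r=\sum_{s\ge1}\|u_{[s]}\|\,e^{-W(s)}r^s.
\]
Set $r_1=K/(K+1)$ and $r_{k+1}=r_k(1+\bar k^{-2})^{-2}$. Since $\sum_k\bar k^{-2}\le2/K$, we have $r_k\ge e^{-5/K}$ for all $k$. Also $|a|_{r_1}\le MK$.

We construct nonlinear parts $a^{(1)}=a,a^{(2)},\dots$ of formally conjugate systems, where $a^{(k)}$ has only weights $\ge k$. Put
\[
\epsilon_k=|a^{(k)}|_{r_k},\qquad \eta_k=\epsilon_k\Gamma_ke^{-y(k)}.
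\]
We shall prove by induction that $\epsilon_k\le2MK$. By \eqref{hyp}, this implies
\begin{equation}\label{eta}
\bar k^2\eta_k\le K\bar k^{-2}/500.
\end{equation}
The right-hand side is at most $1/500$, and its sum over $k$ is at most $1/250$.

\smallskip
\emph{One step.} Let $\chi_k=L^{-1}a^{(k)}_{[k]}$ and conjugate by $\id+\chi_k$. The new nonlinear part $a^{(k+1)}$ is the formal solution $u$ of
\[
u=G-\cE(u),\qquad G=a^{(k)}\circ(\id+\chi_k)-a^{(k)}_{[k]}.
\]
For a vector field, $\cE(u)=D\chi_k\cdot u$. For a diffeomorphism, $\cE(u)=\tilde\chi\circ(\id+u)-\tilde\chi$, where
\[
\tilde\chi=R_q^{-1}\circ\chi_k\circ R_q=\chi_k+a^{(k)}_{[k]}.
\]
Thus no composition with $R_q$ has to be estimated. We have
\begin{equation}\label{chi}
|\chi_k|_{r_k}\le\epsilon_k\Gamma_k,\qquad |\tilde\chi|_{r_k}\le2\epsilon_k\Gamma_k .
\end{equation}

The series $G$ is the sum of the terms $\frac1{j!}D^ja^{(k)}_{[s]}(\chi_k,\dots,\chi_k)$ with $s\ge k$, $j\ge0$ and $(s,j)\ne(k,0)$. Such a term has weight $s+jk>k$. By Lemma~\ref{rate}(i),
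\[
W(s+jk)\ge W(s)+j\big(W(k)+y(k)\big).
\]
Apply \eqref{cA} with $\beta=\bar k^{-2}$, and note that $(1+\beta)^{s+1}r_{k+1}^s\le r_k^s$. This gives
\[
|G|_{r_{k+1}}\le\epsilon_k\sum_{j\ge0}(\bar k^2\eta_k)^j\le\epsilon_k(1+2\bar k^2\eta_k).
\]

Now let $u$ have only weights $>k$, with $|u|_{r_{k+1}}\le2\epsilon_k$. The term $\frac1{j!}D^j\tilde\chi(u_{[s_1]},\dots,u_{[s_j]})$ has weight $k+\sum s_i$, and
\[
W\Big(k+\sum s_i\Big)\ge W(k)+\sum W(s_i)+j\,y(k).
\]
The same applies to $D\chi_k\cdot u_{[s_1]}$. By \eqref{cB} and \eqref{chi}, in both cases,
\[
|\cE(u)|_{r_{k+1}}\le6\epsilon_k\Gamma_k\sum_{j\ge1}\big(12k\epsilon_ke^{-y(k)}\big)^j\le144\,k\eta_k\epsilon_k.
\]
Here we used $12k\epsilon_ke^{-y(k)}\le12k\eta_k\le\frac12$.

The map $u\mapsto G-\cE(u)$ therefore preserves the set of such $u$. Since $\cE$ raises weights, the iterates of $0$ stabilize in each weight to $a^{(k+1)}$. Hence $a^{(k+1)}$ has only weights $>k$, and
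\[
\epsilon_{k+1}\le\epsilon_k(1+146\,\bar k^2\eta_k).
\]
By \eqref{eta}, $\epsilon_{k+1}\le e^{146/250}MK<2MK$. This completes the induction.

\smallskip
\emph{Convergence.} Put $R=\exp(-\cW(y)-5/K)$. By \eqref{chi} and Lemma~\ref{rate}(ii),
\[
\|\chi_k\|\le\eta_k\,e^{W(k)+y(k)}r_k^{-k}\le\eta_kR^{-k}.
\]
On $\D_R^\nu$ we thus have $|\chi_k(z)|_\infty\le\eta_k|z|_\infty$. By \eqref{cB}, the operator norm of $D\chi_k(z)$ is at most $18k\eta_k$ there. Moreover \eqref{eta} gives $\sum\eta_k<1/K$ and $\sum18k\eta_k\le0.072$.

Consequently the maps $h_k=(\id+\chi_1)\circ\dots\circ(\id+\chi_k)$ send the polydisc of radius $Re^{-1/K}$ into a fixed compact subset of $\D_R^\nu$. Their derivatives stay within $e^{0.072}-1<\frac1{10}$ of the identity. Their Taylor coefficients stabilize to those of $h$, so $h_k\to h$ locally uniformly by Montel's theorem. The derivative bound passes to the limit and gives injectivity.
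\end{proof}

\section{The radius of convergence}\label{radius}

\subsection{A dimension-free lower bound}

For a diffeomorphism, put $H=\max_i|\log|q_i||$ and $\ell=\log(e+H)$. For a vector field, put $\ell=1$. Let
\[
\Omega^*(k)=\min\big(\Omega(k),1/\ell\big).
\]
Thus $\Omega^*=\Omega$ for vector fields and for unitary diffeomorphisms.

\begin{thm}\label{lower}
There are universal constants $c,C>0$ with the following property. Consider a system \eqref{syst} with non-resonant spectrum and $\cB<\infty$, and with $a$ bounded by $bM$ on $\D_b^\nu$.
\begin{enumerate}
\item[(i)] Let $K\ge1$ be an integer such that $CK^5M\le\Omega^*(k)$ for all $k<K$; the choice $K=1$ is always allowed. Then $h$ converges on $\D_{b'}^\nu$ and maps it injectively into $\D_b^\nu$, where
\[
b'=b\,\exp\Big(-\cW(\Omega^*,M)-C\,\frac{\log2K}{K}\Big).
\]
In particular, one can take $b'=c\,b\,e^{-\cW(\Omega^*,M)}\ge c\,b\,e^{-\cB}/\max(1,\ell M)$.
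\item[(ii)] For any diffeomorphism, the same conclusion holds with
\[
b'=c\,b\,\nu^{-1/2}e^{-\cW(\Omega,M)}.
\]
\end{enumerate}
\end{thm}

For a fixed spectrum, the radius in (i) can be made to tend to $b$ as $M\to0$. Indeed $K$ may then tend to infinity, and $\cW(\Omega^*,M)\to0$ by \eqref{compare} and dominated convergence.

\begin{proof}
Take $b=1$. Cauchy's inequality on complex lines gives $\|a_{[k]}\|_\infty\le M$.

(i) Lemma~\ref{mult} below shows that, for the norm $\|\cdot\|_\infty$, we may take $\Gamma_k=C_0k/\Omega^*(k)$. Put $C_1=1000C_0$ and
\[
y(k)=\log^+\frac M{\Omega^*(k)}+\mathbf 1_{k\ge K}\log(C_1k^5).
\]
Then \eqref{hyp} holds for $k\ge K$. It holds for $k<K$ by the assumption on $K$, provided $C\ge C_1$. Sublinearity and Lemma~\ref{rate}(iii) give
\[
\cW(y)\le\cW(\Omega^*,M)+\sum_{k\ge K}\frac{\log(C_1k^5)}{k(k+1)}.
\]
The last sum is $O(K^{-1}\log2K)$, and Proposition~\ref{scheme} applies. The final inequality in (i) follows from Lemma~\ref{rate}(iii) and $1/\Omega^*\le\ell/\Omega$.

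(ii) We use the hypercontractive Bohnenblust--Hille inequality \cite[Theorem~1]{DF}. It states that a scalar homogeneous polynomial $p=\sum p_mz^m$ of degree $d$, in any number of variables, satisfies
\[
\Big(\sum|p_m|^{2d/(d+1)}\Big)^{(d+1)/2d}\le C^d\sup_{\D_1^\nu}|p|.
\]
There are at most $\nu^d$ monomials, so H\"older's inequality gives $\|a_{[k]}\|_1\le(C_2\sqrt\nu)^kM$ with a universal $C_2\ge1$. For $t=1/(C_2\sqrt\nu)$, the components of $t^{-1}a(tz)$ therefore have norm $\|\cdot\|_1$ at most $M$. For this norm we may take $\Gamma_k=C/\Omega(k)$, because $|e^{2\pi i\zeta}-1|\ge c\min(1,d(\zeta,\Z))$. Conclude as in (i), with $K=1$.
\end{proof}

\subsection{Optimality}

Put $\theta(k)=2^{-25(\log_22k)^2}$, so that $\cS(\log(1/\theta))<\infty$.

\begin{thm}\label{optimal}
Let $M>0$, and let $\omega(k)\in(0,1]$, $k\ge1$, be non-increasing. Consider any one of the following families, in which the dimension is unrestricted:
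\begin{enumerate}
\item[(a)] vector field spectra with $\Omega\ge\omega$;
\item[(b)] real vector field spectra with $\Omega\ge\theta\omega$;
\item[(c)] unitary diffeomorphism spectra with $\Omega\ge\theta\omega$.
\end{enumerate}
Then the infimum over this family satisfies
\[
c\,e^{-\cW(\omega,M)}\le\inf\rho(M)\le C\,e^{-\cW(\omega,M)},
\]
with universal constants. In particular, it is positive if and only if $\omega$ satisfies Bruno's condition $\cS(\log(1/\omega))<\infty$.
\end{thm}

Some factor like $\theta$ is needed in (c), since Dirichlet's principle gives $\Omega(k)\le1/k$ for unitary spectra. The lower bound in Theorem~\ref{optimal} follows from Theorem~\ref{lower}, because
\[
\cW(\theta\omega,M)\le\cW(\omega,M)+\cS(\log(1/\theta)).
\]
The upper bound is proved in Section~\ref{extremal}.

\begin{thm}\label{wide}
For every large $N$ there is a non-resonant diffeomorphism spectrum in dimension $2N+2$, with $H=N+1$ and $\cB\le C$, such that
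\[
\rho(M)\le C(M\log N)^{-1/2}\qquad\text{for all }M>0.
\]
\end{thm}

Hence no positive function of $M$ and $\cB$ bounds the radius from below for all diffeomorphisms. Moreover, $\ell$ cannot be replaced in Theorem~\ref{lower}(i) by any $\ell'(H)\ge1$ with $\ell'=o(\log H)$. For $M=1/\ell'$, the modified statement would give $\rho(M)\ge c$, whereas Theorem~\ref{wide} gives $\rho(M)\to0$.

\section{The homological operator}\label{homol}

\subsection{An estimate in the supremum norm}

\begin{lem}\label{mult}
There is a universal $C_0\ge1$ such that, for all $P\in\cP_k$,
\[
\|L^{-1}P\|_\infty\le C_0k\,\|P\|_\infty/\Omega^*(k).
\]
\end{lem}

\begin{proof}
Write $P=\sum_{|n|=k}P_n$, where $P_n$ collects the monomials $z^m\be_i$ with $m-\be_i=n$. Conjugation by the rotation $z_j\mapsto e^{i\vartheta_j}z_j$ preserves $\|\cdot\|_\infty$ and multiplies $P_n$ by $e^{in\cdot\vartheta}$. Suppose that
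\[
f(\zeta)=\int e^{i(s\Re\zeta+t\Im\zeta)}\,d\mu(s,t)
\]
for a finite complex measure $\mu$, and denote its total variation by $\|f\|_A$. Integrating the rotations $\vartheta=s\Re\lambda+t\Im\lambda$ against $\mu$ gives
\begin{equation}\label{avg}
\Big\|\sum_nf(\lambda\cdot n)P_n\Big\|_\infty\le\|f\|_A\|P\|_\infty .
\end{equation}
The norm $\|f\|_A$ is invariant under dilations, and it is finite for smooth compactly supported $f$.

Fix a smooth radial function $\varphi$, supported in $\frac12\le|\zeta|\le2$, such that $\sum_{p\in\Z}\varphi(2^p\zeta)=1$ for $\zeta\ne0$. Put $\psi(\zeta)=\varphi(\zeta)/\zeta$, and write $\Omega=\Omega(k)$. For $|\zeta|\ge\Omega$,
\[
\frac1\zeta=\sum_{p\ge0}\frac1{2^p\Omega}\,\psi\Big(\frac{\zeta}{2^p\Omega}\Big).
\]
The right-hand side has norm at most $2\|\psi\|_A/\Omega$. By \eqref{avg}, this settles the case of vector fields.

For diffeomorphisms, put $\psi_p(\zeta)=\sum_{j\in\Z}\psi(2^p(\zeta-j))$. Let $\varphi_p(\zeta)=\varphi(2^{-p}\Im\zeta)$ if $\Im\zeta>0$, and $\varphi_p(\zeta)=0$ otherwise. Define $f_0$ by
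\begin{equation}\label{split}
\frac1{e^{2\pi i\zeta}-1}=f_0(\zeta)+\frac1{2\pi i}\sum_{p\ge2}2^p\psi_p(\zeta)-\sum_{p\ge0}\varphi_p(\zeta).
\end{equation}
The first sum removes the poles, and the second removes the limit $-1$ as $\Im\zeta\to+\infty$. So $f_0$ is smooth and $1$-periodic, and it decays exponentially with all its derivatives as $|\Im\zeta|\to\infty$. Hence $\|f_0\|_A<\infty$.

The $\varphi_p$ are dilates of one smooth compactly supported function of $\Im\zeta$, so $\|\varphi_p\|_A\le C$. Expanding $\psi_p$ as a Fourier series in $\Re\zeta$ and a Fourier integral in $\Im\zeta$, we get
\[
\|\psi_p\|_A\le C\,4^{-p}\sum_{l\in\Z}\int\big|\hat\psi(2\pi l\,2^{-p},\,t\,2^{-p})\big|\,dt\le C,
\]
since $\hat\psi$ decays rapidly.

The points $\zeta=\lambda\cdot n$ with $n\in\cN$ and $|n|=k$ satisfy $d(\zeta,\Z)\ge\Omega$ and $|\Im\zeta|\le(k+2)H/(2\pi)\le kH/2$. At all these points, $\psi_p$ vanishes unless $2^p<2/\Omega$, and $\varphi_p$ vanishes unless $2^p<kH$. The remaining terms of \eqref{split} have total norm at most $C(1/\Omega+\log(e+kH))$. Since $\log(e+kH)\le k\ell$, the lemma follows from \eqref{avg}.
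\end{proof}

\subsection{The logarithm is necessary}

\begin{proof}[Proof of Theorem~\ref{wide}]
Let $\alpha=(\sqrt5-1)/2$ and $\kappa=e^{2\pi i\alpha}$. Take coordinates $x_j$, $x'_l$ ($1\le j,l\le N$), $v$, $w$, with respective eigenvalues
\[
\kappa e^{-j},\qquad\kappa e^{l-N-1},\qquad\kappa e^{-N-1},\qquad\kappa .
\]
Then $H=N+1$. Also $\delta(n)\ge d(|n|\alpha,\Z)\ge c/|n|$, so $\cB\le C$. Let the only nonzero components of $a$ be
\[
a_v=\frac M{\pi N}\sum_{j\ne l}\frac{x_jx'_l}{j-l},\qquad a_w=\frac{Mv^2}{2-v}.
\]
Both are bounded by $M$ on the unit polydisc, the first by Hilbert's inequality.

By \eqref{conj}, $h$ fixes the coordinates $x_j$ and $x'_l$, and $h_v$ is a quadratic polynomial. At the point where all $x_j=x'_l=\zeta$ and $v=w=0$,
\[
h_v=\frac{M\zeta^2}{\pi N}\sum_{d=1}^{N-1}\frac{N-d}d\Big(\frac1{\kappa e^{-d}-1}-\frac1{\kappa e^{d}-1}\Big)=-\frac{M\zeta^2}\pi\big(\log N+O(1)\big).
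\]
So $h_v=2$ at a point of norm at most $C(M\log N)^{-1/2}$.

The coefficients of $h_w-w$ are those of $Mh_v^2/(2-h_v)$ divided by the numbers $q^m/\kappa-1$, which have modulus at most $2$. Therefore $Mh_v^2/(2-h_v)$ is holomorphic on any polydisc where $h_w$ converges. Such a polydisc cannot contain the point above.
\end{proof}

\section{Extremal spectra}\label{extremal}

We now prove the upper bound in Theorem~\ref{optimal}. Throughout, $W$ is associated with $y(k)=\log^+(M/\omega(k))$.

\subsection{Labelled trees}

We use rooted trees in which each vertex has two incoming edges and one outgoing edge. A tree with $N$ vertices has $2N+1$ edges: $N+1$ \emph{leaves}, which come from no vertex, $N-1$ \emph{inner edges}, and the \emph{root edge} $o$. Let $N_\sigma$ be the number of vertices upstream of the edge $\sigma$. Then $\sigma$ collects $N_\sigma+1$ leaves, a leaf being said to collect itself. A \emph{chain} is a tree whose vertices lie on one directed path.

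\begin{lem}\label{trees}
For every $N$ there is a tree with $N$ vertices, with integer labels $1\le l(\sigma)\le N/2$ on its inner edges, such that:
\begin{enumerate}
\item[(i)] $\sum_\sigma y(l(\sigma))=W(N)$;
\item[(ii)] every proper connected set of $p\ge1$ vertices is joined to its complement by some edge with label at most $p$.
\end{enumerate}
The tree can be chosen to be a chain. Alternatively, it can be chosen so that $\sum_{\sigma\text{ inner}}\log N_\sigma\le CN$.
\end{lem}

\begin{proof}
We argue by induction, the case $N=1$ being trivial. Let $k$ attain the maximum in \eqref{rec}. Identify the root edge of the tree for $k$ with a leaf of the tree for $N-k$, and give this edge the label $k$. Then (i) holds.

Consider a proper connected set of $p$ vertices. If it meets one of the two trees in a nonempty proper subset, the induction hypothesis gives the required edge. Otherwise it is one of the two trees, so $p\ge k$ and the new edge works. This proves (ii).

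To get a chain, always graft at a leaf of the vertex farthest from the root.

For the alternative, choose the leaf by moving upstream from the root, each time along the incoming edge that collects fewer leaves. The $j$-th edge downstream of that leaf then collects at least $2^j$ leaves. Let $Q$ be the sum of $\log(N_\sigma+1)$ over all edges. The value of $Q$ for the new tree exceeds the sum of its values for the two trees by at most
\[
\sum_{j\ge1}\log(1+k2^{-j})\le\sum_{j\ge1}\sqrt{k2^{-j}}\le3\sqrt k .
\]
Hence $Q\le N\log2+3\sum_\sigma\sqrt{l(\sigma)}$. The last sum is the total earned by a sequence of mergers with reward $\sqrt k$. It is at most $CN$ by Lemma~\ref{rate}(iii).
\end{proof}

Attach one coordinate $z_\sigma$ to each edge, so that $\nu=2N+1$. Let $m^\sigma$ be the sum of the $\be_\tau$ over the leaves $\tau$ collected by $\sigma$. If $\sigma$ is not a leaf, then $\hat\sigma=m^\sigma-\be_\sigma$ belongs to $\cN$.

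\begin{lem}\label{test}
For any non-resonant vector field spectrum or unitary diffeomorphism spectrum in these coordinates,
\[
(N+1)\log\frac1{\rho(M)}\ge\sum_{\sigma\text{ inner}}\log^+\frac M{|\Delta(\hat\sigma)|}-\log2 .
\]
\end{lem}

\begin{proof}
Let $J$ be the set of inner edges with $|\Delta(\hat\sigma)|<M$. For $\sigma\in J\cup\{o\}$, move strictly upstream from $\sigma$ along every branch, and stop at the first edge that is a leaf or belongs to $J$. Let $\mu_\sigma$ be the product of the coordinates of these edges. It is a monomial of degree at least $2$. Set
\[
a_\sigma=M\mu_\sigma\quad(\sigma\in J),\qquad a_o=\frac{M\mu_o}{2-\mu_o},
\]
and let the other components vanish. Then $a$ is bounded by $M$ on $\D_1^\nu$.

Since $L$ is diagonal on monomials, we may restrict \eqref{conj} to the subspace where only the leaf coordinates are nonzero. There $h_\tau=z_\tau$ for each leaf $\tau$. By induction, for $\sigma\in J$, $h_\sigma$ equals $z^{m^\sigma}$ times the product of the $M/\Delta(\hat\tau)$ over the edges $\tau\in J$ that are equal to $\sigma$ or upstream of it. With $\Pi=\prod_{\tau\in J}M/\Delta(\hat\tau)$, we obtain
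\[
h_o=M\sum_{j\ge1}\frac{(\Pi z^{m^o}/2)^j}{\Delta(jm^o-\be_o)}.
\]
The denominators are $O(j)$. Convergence on $\D_r^\nu$ therefore forces $|\Pi|\,r^{N+1}\le2$.
\end{proof}

It now suffices to find, for each $N$, a spectrum in the relevant family such that
\begin{equation}\label{goal}
\sum_{\sigma\text{ inner}}\log^+\frac M{|\Delta(\hat\sigma)|}\ge W(N)-CN .
\end{equation}
Indeed, Lemma~\ref{test} then gives $\inf\rho(M)\le Ce^{-\cW(\omega,M)}$ on letting $N\to\infty$. This includes the case $\cW(\omega,M)=\infty$.

\subsection{The case of complex vector field spectra}

Use the second tree of Lemma~\ref{trees}, and give the root edge the label $N$. Put $d_\sigma=0$ on the leaves, and
\[
d_\sigma=7\,\omega(l(\sigma))\,N_\sigma(N_\sigma+i)
\]
on the other edges. Choose rationally independent numbers $\xi_\tau\in[1,2]$ indexed by the leaves. For a large $\Lambda>0$, set
\[
\lambda_\sigma=\Lambda\,\xi\cdot m^\sigma-d_\sigma .
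\]
Then $\Delta(\hat\sigma)=d_\sigma$ and $|d_\sigma|\le10N_\sigma^2\,\omega(l(\sigma))$. So \eqref{goal} follows from Lemma~\ref{trees}.

It remains to check that $\Omega\ge\omega$. For $n=m-\be_\sigma$ with $m\in\N^\nu$ and $|m|\ge2$,
\[
\lambda\cdot n=\Lambda\,\xi\cdot v+d_\sigma-\sum_\tau m_\tau d_\tau,\qquad v=\sum_\tau m_\tau m^\tau-m^\sigma .
\]

Suppose first that $v\ne0$. If $|m|\ge4(N+1)$, then $\xi\cdot v\ge|m|/2$. For the finitely many other $m$, we have $\xi\cdot v\ne0$ by independence. So $|\xi\cdot v|/|m|$ is bounded below, while the other terms of $\lambda\cdot n$ are $O(|m|)$ uniformly in $\Lambda$. For $\Lambda$ large enough, $|\lambda\cdot n|\ge1$ for all these $n$.

Suppose now that $v=0$. Then $m$ is the indicator of a set $X$ of edges strictly upstream of $\sigma$, whose leaves partition those of $\sigma$. The vertices between $X$ and $\sigma$ form a connected set with $|m|-1=|n|$ elements. By Lemma~\ref{trees}(ii), or by the choice of $l(o)$ if $|n|=N$, some non-leaf edge in $X\cup\{\sigma\}$ has label at most $|n|$.

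Consider the real linear form
\[
F(\zeta)=\Im\zeta-\frac{\Re\zeta}{N_\sigma-\frac12},
\]
whose norm is at most $\sqrt5$. For a non-leaf edge $\tau\in X$ we have $1\le N_\tau\le N_\sigma-1$, so
\[
F(d_\tau)\ge\frac{7N_\tau}{2N_\tau+1}\,\omega(l(\tau))\ge\frac73\,\omega(l(\tau)).
\]
On the other hand, $F(d_\sigma)\le-\frac72\,\omega(l(\sigma))$. All the terms of $F(d_\sigma-\sum_{\tau\in X}d_\tau)$ are thus non-positive, and one of them is at most $-\frac73\omega(|n|)$. Hence
\[
|\lambda\cdot n|\ge\frac7{3\sqrt5}\,\omega(|n|)\ge\omega(|n|).
\]
This proves Theorem~\ref{optimal} for the family (a).

\subsection{The case of real and unitary spectra}

Use the chain of Lemma~\ref{trees}, with vertices numbered $1,\dots,N$ towards the root. Vertex $1$ carries the leaves $0$ and $1$, and each vertex $t\ge2$ carries the leaf $t$. Let $\sigma_t$ be the outgoing edge of vertex $t$, and put $l_t=l(\sigma_t)$ for $t<N$.

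\begin{lem}\label{forms}
For each $k\ge1$ there is a linear form $f_k\colon\Z^\nu\to\Z$, equal to $n\mapsto|n|$ when $k\ge N$, such that:
\begin{enumerate}
\item[(i)] $1\le|f_k(n)|\le48k^4$ for $n\in\cN$ with $|n|\le k$;
\item[(ii)] for $t<N$, $|f_k(\hat\sigma_t)|\le48k^4$, and $f_k(\hat\sigma_t)=0$ if $l_t>k$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $k\ge N$ is clear, so let $k<N$. By Lemma~\ref{trees}(ii), the edges with label $>k$ cut $\{1,\dots,N\}$ into intervals of more than $k$ elements. Subdivide these into intervals $I$ with $k+1\le\#I\le2k+1$. Using the leaf coordinates of $n$, put
\[
f'(n)=|n|-\sum_I\#I\cdot n_{\min I},\qquad f''(n)=|n|-\sum_I\#I\cdot n_{\max I},
\]
and $f_k=f'+7k^2f''$.

The coefficients of $f'$ and $f''$ have absolute value at most $2k$. For $n$ as in (i), we thus have $|f'(n)|,|f''(n)|\le6k^2$, which gives the upper bound. Since $n$ has at most one negative entry, one of the two sums over $I$ has only non-negative terms. That sum is either $0$ or larger than $k$, so it differs from $|n|$. Hence $f'(n)$ and $f''(n)$ are not both zero, and $f_k(n)\ne0$.

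Finally, $f'(\hat\sigma_t)$ and $f''(\hat\sigma_t)$ have absolute value at most $2k$. Both vanish when $t$ is the last element of some $I$, in particular when $l_t>k$. This proves (ii).
\end{proof}

We combine these forms at well separated scales. Define the integer $p=p(k)$ by $2^{p-1}\le k<2^p$, so that $48k^4\le2^{12p-2}$. Set $u(0)=0$ and
\[
u(k)=12p\Big\lceil\frac{\log_2(1/\omega(k))}{12p}\Big\rceil+12p^2 .
\]
Then
\begin{equation}\label{u}
12p^2\le u(k)-\log_2(1/\omega(k))\le12p^2+12p .
\end{equation}
The jump $u(k)-u(k-1)$ is either $0$ or at least $12p(k)$. When $k$ is not a power of $2$, this is because both values are multiples of $12p(k)$. When $k$ is a power of $2$, \eqref{u} shows that the second alternative holds.

Let $k_1<k_2<\cdots$ be the right endpoints of the maximal intervals of positive integers on which $u$ is constant. The function $p$ is constant on each of these intervals. With $u_j=u(k_j)$ and $u_0=0$, we therefore have
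\begin{equation}\label{sep}
48k_j^4\,2^{-u_j}\le2^{-u_{j-1}-2}.
\end{equation}
Define a real vector $\lambda$ by the convergent series
\begin{equation}\label{lam}
\lambda\cdot n=\sum_{j\ge1}2^{-u_j}f_{k_j}(n).
\end{equation}

\emph{All denominators are large enough.} Let $n\in\cN$, and let $j$ be the first index with $k_j\ge|n|$, so that $u_j=u(|n|)$. The terms of \eqref{lam} before the $j$-th have their sum in $2^{-u_{j-1}}\Z$. By Lemma~\ref{forms}(i) and \eqref{sep}, the $j$-th term has modulus between $2^{-u_j}$ and $2^{-u_{j-1}-2}$. The later terms add up to at most $2^{-u_j-1}$ in modulus. Hence
\[
d(\lambda\cdot n,\Z)\ge d(\lambda\cdot n,2^{-u_{j-1}}\Z)\ge2^{-u(|n|)-1}.
\]
By \eqref{u}, this gives $\Omega(k)\ge2^{-25p(k)^2}\omega(k)\ge\theta(k)\omega(k)$. This holds both for the vector field spectrum $\lambda$ and for the unitary spectrum $q=(e^{2\pi i\lambda_\sigma})_\sigma$.

\emph{The denominators along the chain are small.} Let $t<N$, let $j$ be the first index with $k_j\ge l_t$, and let $p=p(l_t)=p(k_j)$. By Lemma~\ref{forms}(ii), the terms of \eqref{lam} before the $j$-th vanish at $\hat\sigma_t$. Using \eqref{sep} and \eqref{u} for the others, we get
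\[
|\lambda\cdot\hat\sigma_t|\le\big(48k_j^4+\tfrac12\big)2^{-u_j}\le2^{12p-u(l_t)}\le\omega(l_t).
\]
So $|\Delta(\hat\sigma_t)|\le2\pi\,\omega(l_t)$ for both spectra, and \eqref{goal} follows from Lemma~\ref{trees}(i). This proves Theorem~\ref{optimal} for the families (b) and (c). \qed

\begin{thebibliography}{99}
\bibitem{AC} F.~Argentieri, L.~Corsi, \emph{On the linearization of analytic diffeomorphisms of the torus}, arXiv:2404.04410.
\bibitem{BDM} R.~Bhatia, C.~Davis, A.~McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. 52/53 (1983).
\bibitem{Br} A.~D.~Bruno, \emph{Analytical form of differential equations}, Trans. Moscow Math. Soc. 25 (1971) and 26 (1972).
\bibitem{BC} X.~Buff, A.~Ch\'eritat, \emph{Upper bound for the size of quadratic Siegel disks}, Invent. Math. 156 (2004).
\bibitem{CL} N.~Chevallier, J.~Lopes Dias, J.~P.~Gaiv\~ao, A.~Marnat, N.~Moshchevitin, \emph{Brjuno condition through best approximations and the linearization problem}, arXiv:2607.25610.
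\bibitem{Da} A.~M.~Davie, \emph{The critical function for the semistandard map}, Nonlinearity 7 (1994).
\bibitem{DF} A.~Defant, L.~Frerick, J.~Ortega-Cerd\`a, M.~Ouna\"ies, K.~Seip, \emph{The Bohnenblust--Hille inequality for homogeneous polynomials is hypercontractive}, Ann. of Math. 174 (2011).
\bibitem{FMS} F.~Fauvet, F.~Menous, D.~Sauzin, \emph{Explicit linearization of multi-dimensional germs and vector fields through Ecalle's tree expansions}, arXiv:2507.13216.
\bibitem{GLS} A.~Giorgilli, U.~Locatelli, M.~Sansottera, \emph{Improved convergence estimates for the Schr\"oder--Siegel problem}, Ann. Mat. Pura Appl. 194 (2015); arXiv:1712.08927.
\bibitem{GM} A.~Giorgilli, S.~Marmi, \emph{Convergence radius in the Poincar\'e--Siegel problem}, Discrete Contin. Dyn. Syst. Ser. S 3 (2010).
\bibitem{KP} S.~Kwapie\'n, A.~Pe\l czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. 34 (1970).
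\bibitem{LR} Z.~Li, E.~M.~Reingold, \emph{Solution of a divide-and-conquer maximin recurrence}, SIAM J. Comput. 18 (1989).
\bibitem{Ru} H.~R\"ussmann, \emph{On the convergence of power series transformations of analytic mappings near a fixed point into a normal form}, preprint, IH\'ES (1977).
\bibitem{Si} C.~L.~Siegel, \emph{Iteration of analytic functions}, Ann. of Math. 43 (1942).
\bibitem{Yo} J.-C.~Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque 231 (1995).
\end{thebibliography}

\end{document}
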